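# Fermionic Bound States Simulated as an Exact Branching Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branching random walks are a standard way to compute quantum energies. Fricke removed their time step by embedding them in a process with a dominating branching rate. His method needs a bounded potential, has a population bias, and reaches only the bosonic ground state. We remove all three restrictions. For every bound level of every atom or molecule with fixed nuclei, we construct a process of signed walkers whose output has exactly that level as its expectation. The variance and the expected work are finite. There is no error from a time step, Coulomb cutoff, fixed nodes, basis set, box, finite population or finite projection time. Accuracy $\varepsilon$ costs $O(\varepsilon^{-2})$ operations and polylogarithmic storage. The constants grow at least exponentially with the number of electrons.

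## 1. Introduction

Random walkers that diffuse in $\mathbb R^d$ and multiply or die at the net rate $-V(x)$ have a mean density obeying

$$\partial_t\phi=-H\phi,\qquad H=-\tfrac12\Delta+V .$$

This is the Schrödinger equation in imaginary time. We consider $n$ electrons, so $d=3n$, in the field of finitely many fixed nuclei:

$$V(x)=\sum_{i<i'}\frac1{|x_i-x_{i'}|}-\sum_{i,J}\frac{Z_J}{|x_i-X_J|}.$$

The physical space $\mathcal H\subset L^2(\mathbb R^d)$ consists of the real functions that are antisymmetric within each of the two spin groups. On it, the essential spectrum of $H$ begins at some $\Sigma\le0$. The bound levels $E_1\le E_2\le\dots<\Sigma$ are counted with multiplicity.

Fricke [1] proposes branching events at a constant rate that dominates the true one, and then thins them. This removes the time step, but the Coulomb singularity exceeds every constant rate. His population control leaves an error of order $1/R$ for $R$ walkers, and the extension to fermions is left open. Other methods without a time step are given in [2].

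For positive kernels, recent theory gives time-uniform error bounds and a population bias that is exponentially damped by reweighting [3]. It also covers excited states, with a Galerkin error and a boundary bias [4]. These results concern discrete-time models with bounded weights.

For fermions, fixed nodes [5] introduce a bias. Releasing the nodes [6] makes the noise grow like $e^{t\Delta_{BF}}$, where $\Delta_{BF}$ is the Bose–Fermi energy difference. The usual balance against a transient $e^{-t\gamma}$ then gives work of order $\varepsilon^{-2-2\Delta_{BF}/\gamma}$. Cancellation of opposite walkers has long been used to suppress this noise [7,8], but the pair method of [8] was shown in [9] to be unstable in general. Annihilation in a basis or on a grid [10] leaves a discretization error. To our knowledge, none of these methods has been proved to reach the exact continuum energy of a general molecule at the Monte Carlo rate.

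**Theorem.** *Let $E_j$ be a bound level, possibly excited or degenerate. Choose trial functions satisfying condition (2) below, which is always possible. The algorithm of Section 6 returns a random number $\hat E$ with*

$$\mathbb E\,\hat E=E_j,\qquad \operatorname{Var}\hat E<\infty,\qquad \mathbb E[\text{work}]<\infty .$$

*Its only inputs are the molecule, the index $j$ and the trial functions. Averaging independent copies gives root mean square error $\varepsilon$ with expected work $O(\varepsilon^{-2})$. With probability at least $1-\varepsilon$, the storage is $O(\log^{2d+2}(1/\varepsilon))$.*

No spectral gap or nodal surface has to be known. Work counts real arithmetic, comparisons, rounding, elementary functions, uniform and normal random numbers, and evaluations of the trial functions.

Several ingredients are known. Mirror coupling of opposite walkers appears in [8]. Energy-dependent partitioning is due to Löwdin, and Ten-no sampled it with signed walkers in a finite basis [11]. The final removal of bias follows [12]. The central new step is Proposition 3: in unbounded space, a population *polynomial* in the imaginary time keeps the noise at the growth rate of the antisymmetric, projected evolution. This makes an exact series for the energy summable by Monte Carlo.

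## 2. Theoretical foundation

### 2.1 Formal solution

Write $V=\sum_\alpha v_\alpha/|r_\alpha(x)|$. For a nuclear term, $r_\alpha=x_i-X_J$ and $v_\alpha=-Z_J$. For an electron pair, $r_\alpha=(x_i-x_{i'})/\sqrt2$ and $v_\alpha=1/\sqrt2$. Each $r_\alpha$ consists of three coordinates of an orthonormal affine coordinate system. Put

$$A=\sqrt2\sum_\alpha|v_\alpha|,\qquad \tau=\frac1{64A^2},\qquad P=\mathcal A\,e^{-\tau H},\qquad \lambda_i=e^{-\tau E_i}, \tag{1}$$

where $\mathcal A$ is the orthogonal projector on $\mathcal H$. The duration $\tau$ is fixed by the charges and is never sent to zero.

Take orthonormal trial functions $\varphi_1,\dots,\varphi_m\in\mathcal H$ with $|\varphi_a|\le bq$, for a known constant $b$ and Gaussian probability density $q$. Define

$$\Phi v=\sum_a v_a\varphi_a,\qquad \Pi=1-\Phi\Phi^*,\qquad \lambda_*=\max\{1,\|\Pi P\Pi\|\}.$$

The only assumption is

$$\lambda_*<\lambda_j. \tag{2}$$

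Section 5 shows how to meet it. The algorithm does not use the value of $\lambda_*$.

### 2.2 Measuring the energy

We measure the part of the population that returns to the trial space, and remove it after each measurement. The returns after $k$ generations form the $m\times m$ matrices

$$T_k=\Phi^*P(\Pi P)^{k-1}\Phi,\qquad F(z)=\sum_{k\ge1}z^kT_k .$$

**Lemma 1.** *For $0<z<1/\lambda_*$ the series converges and $F'(z)\ge T_1>0$. The number of eigenvalues of $F(z)$ above $1$ (equal to $1$) is the number of indices $i$ with $z\lambda_i>1$ (with $z\lambda_i=1$).*

*Proof.* The matrix $T_1$ is positive definite because $P$ is positive and injective on $\mathcal H$. With $B=\Pi P\Phi$, we have $T_k=B^*(\Pi P\Pi)^{k-2}B\ge0$ for $k\ge2$. Hence

$$1-F(z)=1-zT_1-z^2B^*(1-z\Pi P\Pi)^{-1}B .$$

This is the Schur complement in $1-zP$ of the strictly positive block $1-z\Pi P\Pi$ on the range of $\Pi$. So $1-F(z)$ and $1-zP$ have negative and null spaces of the same dimensions. ∎

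Under (2), therefore, $j\le m$, and the $j$-th largest eigenvalue of $F(z)$ passes through $1$ exactly at

$$z_0=e^{\tau E_j}<1/\lambda_* .$$

## 3. Simulation without time step or cutoff

The Coulomb potential has no upper bound, but its average over a free flight has one. We embed the process in that bound.

Let $G_s$ and $g_s$ be the free heat kernels in $\mathbb R^d$ and $\mathbb R^3$. Start from the Gaussian representation $1/|r|=(2/\sqrt\pi)\int_0^\infty e^{-t^2|r|^2}dt$, familiar from molecular integrals [13]. Completing the square and substituting $u^2=2st^2/(1+2st^2)$ gives

$$\frac{g_s(r-r_0)}{|r|}=\sqrt{\frac2{\pi s}}\int_0^1e^{-u^2|r_0|^2/2s}\,g_{s(1-u^2)}\big(r-(1-u^2)r_0\big)\,du. \tag{3}$$

Thus $V_+=\sum_\alpha|v_\alpha|/|r_\alpha|$ satisfies

$$\int G_s(x,y)V_+(y)\,dy\le \frac{A}{\sqrt{\pi s}}\qquad\text{for all }x. \tag{4}$$

A *collision move* of duration $s$ from $x$ is performed as follows.

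1. Choose $\alpha$ with probability proportional to $|v_\alpha|$, and $u$ uniformly in $(0,1)$.
2. Keep the walker with probability $e^{-u^2|r_\alpha(x)|^2/2s}$. Otherwise discard it.
3. Draw the new $r_\alpha$ from the normal law with mean $(1-u^2)r_\alpha(x)$ and variance $s(1-u^2)$ per coordinate. Let the other $d-3$ coordinates diffuse freely for time $s$.
4. Multiply the walker's sign by $-\operatorname{sgn}v_\alpha$.

By (3), the mean signed law of this move is $-(\sqrt{\pi s}/A)\,G_s(x,y)V(y)\,dy$.

The dominating process has $l$ collisions with weight

$$\beta_l=\int_{s_1+\dots+s_l<\tau}\prod_{i=1}^l\frac{A\,ds_i}{\sqrt{\pi s_i}}=\frac{8^{-l}}{\Gamma(1+l/2)} .$$

Since $\Gamma(1+l/2)>0.885$, we have $\sum_{l\ge1}\beta_l<1/6$. Singular waiting-time densities of this kind are also used in [14].

A walker *attempts a birth* as follows.

1. Draw $l\ge1$ with probability $2^{-l}$. Continue with probability $2^l\beta_l$, and otherwise stop.
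2. Draw standard normal numbers $\zeta_1,\dots,\zeta_{l+2}$ and set $s_i=\tau\zeta_i^2/\sum_{i'}\zeta_{i'}^2$ for $i\le l$. These durations have density proportional to $\prod s_i^{-1/2}$ on $\sum s_i<\tau$.
3. Give a copy of the walker $l$ collision moves of these durations, then a free flight for the remaining time. If the copy has not been discarded, it is the child.

Let $\chi(x)=\sum_{i=1}^d\cosh x^{(i)}$, the sum running over all Cartesian coordinates.

**Lemma 2.** *For a positive walker at $x$, a child appears with probability below $1/6$, and its mean signed law is $e^{-\tau H}(x,\cdot)-G_\tau(x,\cdot)$. The expected work is bounded uniformly in $x$. Moreover,*

$$\mathbb E[\chi(\text{child});\ \text{a child appears}]\le\tfrac16e^{\tau/2}\chi(x), \tag{5}$$

$$\|P\|\le\tfrac76,\qquad \|P\delta_x\|_2\le\sqrt2\,(2\pi\tau)^{-d/4}. \tag{6}$$

*Proof.* For Coulomb potentials the Feynman–Kac formula $e^{-\tau H}f(x)=\mathbb E_x[e^{-\int_0^\tau V(\omega_s)ds}f(\omega_\tau)]$ holds, with $\omega$ Brownian motion, and defines a symmetric kernel [15]. Expanding the exponential gives

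$$e^{-\tau H}=G_\tau+\sum_{l\ge1}\int_{\sum s_i<\tau}(-G_{s_1}V)\cdots(-G_{s_l}V)\,G_{\tau-\sum s_i}\,ds .$$

By (4), the $l$-th term has absolute mass at most $\beta_l$. By construction it is the mean signed law contributed by attempts with $l$ collisions. The proposed $l$ has mean $2$, which bounds the work.

The unsigned law of the child is the same sum with $V_+$ in place of $-V$. For a unit vector $e$, shifting the Gaussian in (4) gives

$$\int G_s(x,y)V_+(y)e^{e\cdot y}\,dy\le e^{e\cdot x+s/2}\frac A{\sqrt{\pi s}} .$$

Iterating this proves (5).

The symmetric kernel $e^{-\tau H}$ has row sums at most $7/6$, which bounds its norm. The same expansion gives $\mathbb E_xe^{2\int_0^\tau V_+}\le1+\sum_l2^l\beta_l\le2$. By Cauchy–Schwarz, $|e^{-\tau H}f(x)|^2\le2(2\pi\tau)^{-d/2}\|f\|_2^2$. This completes (6). ∎

## 4. The representation of the wave function

### 4.1 One generation

The wave function is carried by $R$ walkers with signs $\sigma_r=\pm1$ and total weight $W\ge0$:

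$$\mu=\frac WR\sum_{r=1}^R\sigma_r\delta_{x_r}.$$

Tile $\mathbb R^d$ by cubes $Q$ of diameter $\sqrt\tau/2$. Only occupied cubes are stored. A generation has six steps.

1. **Pairing.** In each cube, form as many pairs of opposite walkers as possible.
2. **Flight.** Unpaired walkers diffuse freely for time $\tau$. For a pair with its positive walker at $x$ and its negative walker at $x'$, draw $y\sim G_\tau(x,\cdot)$. With probability $\min\{1,G_\tau(x',y)/G_\tau(x,y)\}$ remove both. Otherwise move the first to $y$, and the second to the mirror image of $y$ in the hyperplane bisecting $x$ and $x'$.
3. **Birth.** Each of the $R$ original walkers attempts a birth from its old position. Children have absolute weight $W/R$.
4. **Exchange.** Apply to each walker an independent uniform permutation of the electrons within the spin groups, and multiply its sign by the sign of the permutation. Call the resulting measure $\nu$.
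5. **Measurement and removal.** Record $\eta=\Phi^*\nu\in\mathbb R^m$. Draw $R$ points $y_r\sim q$ and add walkers there with signed weights $-(\Phi\eta)(y_r)/(Rq(y_r))$. Call the result $\nu'$.
6. **Resampling.** Let $W'$ be the sum of all absolute weights. Draw $R$ walkers independently with probabilities proportional to their absolute weights, keeping their signs. These, with total weight $W'$, form $\mu'$. If $W'=0$, set $\mu'=0$.

The survivors of a pair have the laws $(G_\tau(x,\cdot)-G_\tau(x',\cdot))_\pm$, so step 2 preserves the mean. A pair survives with probability

$$\operatorname{erf}\frac{|x-x'|}{2\sqrt{2\tau}}\le\frac{|x-x'|}{\sqrt{2\pi\tau}}<\frac15 . \tag{7}$$

Together with Lemma 2, this gives

$$\mathbb E[\nu\mid\mu]=P\mu,\qquad \mathbb E[\mu'\mid\mu]=\Pi P\mu .$$

To start from $\varphi_a$, draw $R$ points $y_r\sim q$ with weights $\varphi_a(y_r)/(Rq(y_r))$ and apply step 6. This gives $\mu_0$. Let $\nu_k$, $\eta_k$ and $\mu_{k+1}$ be produced from $\mu_k$. Then $\mathbb E\,\eta_{K-1}$ is column $a$ of $T_K$. Running $K$ generations for each column and symmetrizing gives a matrix $\hat T_K$ with $\mathbb E\,\hat T_K=T_K$.

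### 4.2 Stabilizing the population

For a random element of a Hilbert space write $[\![X]\!]=(\mathbb E|X|^4)^{1/4}$. If $\mathbb E[Y\mid X]=0$, then

$$[\![X+Y]\!]^2\le[\![X]\!]^2+4[\![Y]\!]^2 . \tag{8}$$

To see this, take expectations in $|X+Y|^4\le|X|^4+4|X|^2\langle X,Y\rangle+8|X|^2|Y|^2+3|Y|^4$ and apply Cauchy–Schwarz.

In this section, constants depend only on $n$, the charges, $m$, $b$ and $q$, and can be computed from them.

**Proposition 3.** *There are constants $R_*$ and $C$ such that, for all $K\ge1$ and $R\ge R_*K^{d+1}$,*

$$[\![\hat T_K]\!]\le C\lambda_*^K .$$

*Proof.* We track two quantities: the total weight $W_k$, and the $L^2$ norm of the function $f_k=\Pi P\mu_k$. Annihilation controls the first in terms of the second. This is a stochastic version of the two-norm argument of Lasota and Yorke [16]. Put $\bar W_k=[\![W_k]\!]$ and $\bar f_k=[\![f_k]\!]$.

*Noise.* The measure $\nu_k$ has at most $2R$ walkers and the trial functions are bounded. Hence $|\eta_k|\le CW_k$ and $W_{k+1}\le CW_k$. In particular $W_k\le C^{k+1}$ surely.

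Write $\mu_{k+1}=f_k+\xi_{k+1}$, where

$$\xi_{k+1}=\Pi(\nu_k-P\mu_k)+(\nu_k'-\Pi\nu_k)+(\mu_{k+1}-\nu_k').$$

Conditionally on everything before its stage, each bracket is a sum of at most $R$ independent centered measures of total variation at most $CW_k/R$. In the first bracket, one summand consists of an unpaired walker or a pair, together with its children. The operator $\Pi$ is bounded in total variation.

By (6), $P$ maps measures boundedly into $L^2$. The map $\xi\mapsto(\xi(Q))_Q$ is bounded into $\ell^2$. Repeated use of (8) therefore gives

$$[\![P\xi_{k+1}]\!]+[\![(\xi_{k+1}(Q))_Q]\!]+[\![\Phi^*(\nu_k-P\mu_k)]\!]\le\frac{C\bar W_k}{\sqrt R}. \tag{9}$$

*The projected function.* Since $f_k=\Pi f_k$, we have $f_{k+1}=\Pi P\Pi f_k+\Pi P\xi_{k+1}$. The last term is conditionally centered, so (8) and (9) give

$$\bar f_{k+1}^2\le\lambda_*^2\bar f_k^2+C\bar W_k^2/R . \tag{10}$$

Also $\eta_{k+1}=\Phi^*Pf_k+\Phi^*P\xi_{k+1}+\Phi^*(\nu_{k+1}-P\mu_{k+1})$, so

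$$[\![\eta_{k+1}]\!]\le2\bar f_k+C(\bar W_k+\bar W_{k+1})/\sqrt R . \tag{11}$$

*Distant walkers.* Let $M_k$ be the sum over the walkers of $\mu_k$ of their absolute weight times $\chi$. Flights contribute at most $e^{\tau/2}M_k$ to the conditional mean of $M_{k+1}$, because each survivor's law is dominated by a free flight. Births obey (5), and permutations preserve $\chi$. Step 5 adds at most $CW_k\int\chi q\le CM_k$ in the mean, and step 6 preserves the mean. Hence $\mathbb EM_k\le C^{k+1}$.

Let $O_k$ be the absolute weight outside $[-L,L]^d$, where $\chi\ge e^L/2$. Since $O_k\le W_k\le C^{k+1}$,

$$\mathbb E\,O_k^4\le2e^{-L}C^{4(k+1)} .$$

Choosing $L=C_1K$ with $C_1$ large makes $[\![O_k]\!]\le1$ for all $k\le K$. This cube is used only in the proof, and the walkers are not confined to it.

*The total weight.* The weight left unpaired in $\mu_{k+1}$ is $U_{k+1}=\sum_Q|\mu_{k+1}(Q)|$. At most $CK^d$ cubes $Q$ meet $[-L,L]^d$. Cauchy–Schwarz on these cubes gives

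$$U_{k+1}\le CK^{d/2}\big(\|f_k\|_2+\|(\xi_{k+1}(Q))_Q\|_{\ell^2}\big)+O_{k+1}. \tag{12}$$

By (7) and Lemma 2, the absolute weight of $\nu_{k+1}$ has conditional mean at most $U_{k+1}+(\frac15+\frac16)W_{k+1}$. By (8), its fluctuation about that mean is at most $C\bar W_{k+1}/\sqrt R$ in $[\![\cdot]\!]$. Step 5 adds weight at most $C|\eta_{k+1}|$. Combining this with (9), (11) and (12), we obtain

$$\bar W_{k+2}\le\tfrac25\bar W_{k+1}+C_2K^{d/2}\Big(\bar f_k+\frac{\bar W_k+\bar W_{k+1}}{\sqrt R}\Big)+1 \tag{13}$$

for $k<K$. Enlarge $C_2\ge1$ so that it also bounds $\bar f_0$, $\bar W_0$, $\bar W_1$ and the constant in (10).

*Induction.* Set $R_*=144C_2^3$, $\lambda=\lambda_*(1+1/K)$ and $w=6C_2^2K^{d/2}$. We claim that for $k\le K$,

$$\bar f_k\le C_2\lambda^k,\qquad \bar W_k\le w\lambda^k .$$

These bounds hold for $\bar f_0$, $\bar W_0$ and $\bar W_1$. Inequality (10) propagates the first, because

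$$C_2w^2/R\le2C_2^2/K\le C_2^2(\lambda^2-\lambda_*^2).$$

Since $\sqrt R\ge12C_2K^{d/2}$ and $\lambda\ge1$, the right side of (13) is at most

$$\big(\tfrac25+\tfrac16+\tfrac16+\tfrac16\big)\,w\lambda^{k+2}\le w\lambda^{k+2},$$

which propagates the second.

Finally, $w/\sqrt R\le C$ and $\lambda^K\le e\lambda_*^K$. So (11) gives $[\![\eta_{K-1}]\!]\le C\lambda_*^K$ for $K\ge2$. For $K=1$, the vector $\eta_0$ is bounded. ∎

From now on $R=\lceil R_*K^{d+1}\rceil$. Pairing and resampling require only sorting, so $\hat T_K$ has expected cost $O(K^{d+2}\log 2K)$.

The same proof applies if the removal in step 5 is omitted, with $\Pi=1$ and $\lambda_1$ in place of $\lambda_*$. The propagator $\Phi^*e^{-tH}\Phi$, for $t=K\tau$, is then estimated without bias, with noise $O(e^{-tE_1})$, at a cost polynomial in $t$. The Bose–Fermi exponential is absent. This does not conflict with [9], which analyzes a branching process of pairs. Here the pairs are formed anew among neighbors in every generation.

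## 5. Examples

### 5.1 The ground state of any molecule

Let $m$ be at least the degeneracy $g$ of $E_1$. Draw centers $y_1,\dots,y_m$ from a normal law on $\mathbb R^d$, once and for all. Orthonormalize the functions $\mathcal A\gamma(\cdot-y_a)$, where $\gamma(x)=e^{-|x|^2}$. They are almost surely linearly independent, and they are bounded by a multiple of the standard normal density. We show that (2) holds almost surely for $j=1$.

Let $\psi_1,\dots,\psi_g$ span the ground level. The overlap of $\psi_i$ with $\mathcal A\gamma(\cdot-y)$ is $(\gamma*\psi_i)(y)$. These functions of $y$ are real analytic. They are linearly independent because the Fourier transform of $\gamma$ has no zeros. Hence $\det[(\gamma*\psi_i)(y_a)]_{i,a\le g}$ is a nonzero analytic function of the centers and almost surely does not vanish.

So no ground state lies in the range of $\Pi$, and the finite-rank ground projector $P_0$ has $\|P_0\Pi\|<1$. For some $\lambda'<\lambda_1$ we have $P\le\lambda'+(\lambda_1-\lambda')P_0$. Therefore $\|\Pi P\Pi\|<\lambda_1$. Also $\lambda_1>1$, since $E_1<0$.

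### 5.2 Excited states

Take the first $m$ Slater determinants of Hermite functions, in any enumeration of this complete basis of $\mathcal H$. Choose $\lambda'$ with $e^{-\tau\Sigma}<\lambda'<\lambda_j$, so that $\lambda'>1$. Then $P\le\lambda'+P_1$ for a finite-rank operator $P_1$ on $\mathcal H$. As $m\to\infty$, we have $\Pi\to0$ strongly on $\mathcal H$, so $\|\Pi P_1\Pi\|\to0$. Thus (2) holds for every sufficiently large $m$.

Once (2) holds, $m$ stays fixed. The trial space affects the variance and the work, but not the expectation.

## 6. The quality of the results

### 6.1 The estimator

A *sample* consists of a random length $K=1+\lfloor(\log u)^2\rfloor$, with $u$ uniform in $(0,1)$, and the matrix $\hat T_K$. The length has probabilities

$$p_k=e^{-\sqrt{k-1}}-e^{-\sqrt k}\ge\frac{e^{-\sqrt k}}{2\sqrt k}.$$

All moments of $K$ are finite, so a sample has finite expected cost.

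From $N=2^\ell$ independent samples, compute a number $\hat E_N$ as follows.

1. Average the matrix polynomials $z^K\hat T_K/p_K$ to obtain $F_N(z)=\sum_kz^kT_{k,N}$.
2. Divide $[\frac12,1]$ into $\ell+1$ equal intervals. For each $i\le m$, find the first grid point at which the $i$-th largest eigenvalue of $F_N$ is at least $1$. Bisect the preceding interval $\ell$ times, keeping the crossing, and call the final right endpoint $y_i$. If that grid point is $\frac12$, put $y_i=\frac12$. If there is none, put $y_i=1$.
3. Let $\hat E_N$ be the average of $\tau^{-1}\log y_i$ over the indices with $|y_i-y_j|\le N^{-1/8}$.

Each comparison in step 2 needs only the inertia of a symmetric matrix, which elimination provides. The largest of the $N$ lengths has mean at most $(N\,\mathbb EK^2)^{1/2}$, so the total expected work is $O(N)$.

To obtain $\hat E$, draw $\ell\ge1$ with probability $\rho_\ell=(2^{5/4}-1)2^{-5\ell/4}$. Generate $2^\ell$ samples, and apply the procedure to all of them and to each half. Return

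$$\hat E=\hat E_{N=1}+\frac{\Delta_\ell}{\rho_\ell},\qquad \Delta_\ell=\hat E_{2^\ell}-\tfrac12\big(\hat E'_{2^{\ell-1}}+\hat E''_{2^{\ell-1}}\big), \tag{14}$$

where $\hat E_{N=1}$ comes from one additional sample.

### 6.2 The nonlinear error

Constants may now depend on the spectrum as well, but not on $N$.

**Lemma 4.** *There is a linear functional $\Lambda$ on matrices such that*

$$\hat E_N=E_j+\Lambda\big(F_N(z_0)-F(z_0)\big)+r_N,\qquad \mathbb E\,r_N^2\le CN^{-3/2}.$$

*Proof.* By (6), $z_0\ge6/7$. Fix $z_1$ with $z_0<z_1<1/\lambda_*$ and put

$$e_N=\sum_kk^2z_1^k\,|T_{k,N}-T_k|,$$

using the Hilbert–Schmidt norm. The matrix $T_{k,N}$ is an average of $N$ independent terms with mean $T_k$. Proposition 3 and (8) give

$$[\![T_{k,N}-T_k]\!]\le Cp_k^{-3/4}\lambda_*^kN^{-1/2}.$$

Since $z_1\lambda_*<1$ and $p_k^{1/k}\to1$, summing yields

$$[\![e_N]\!]\le CN^{-1/2}. \tag{15}$$

On $[\frac12,z_1]$, the difference $F_N-F$ and its first two derivatives are bounded by $4e_N$.

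Let $I=\{i:E_i=E_j\}$. Choose $\delta>0$ so that $[z_0-2\delta,z_0+2\delta]$ lies in $[\frac12,z_1]$ and contains no $1/\lambda_i$ with $i\notin I$. Suppose first that $N\ge N_0$ and $e_N\le cN^{-1/8}$, with $N_0$ large and $c$ small.

*Locating the roots.* On $[\frac12,z_1]$ we then have $F_N'\ge T_1/2$. So every ordered eigenvalue of $F_N$ increases there at a rate bounded below. By Lemma 1 and Weyl's eigenvalue inequality:

- for $i\in I$, the $i$-th eigenvalue equals $1$ at a unique point $x_i=z_0+O(e_N)$ of this interval;
- for $i<\min I$, it exceeds $1$ at $z_0-\delta$;
- for $i>\max I$, it is below $1$ at $z_0+\delta$.

The grid spacing is below $\delta/2$ for large $N_0$. Hence $|y_i-x_i|\le1/N$ for $i\in I$, and $|y_i-z_0|\ge\delta/2$ otherwise. Step 3 therefore selects exactly $I$.

*Linearizing them.* Put $D=F_N(z_0)-F(z_0)$. For $i\in I$,

$$F_N(x_i)=F(z_0)+D+(x_i-z_0)F'(z_0)+O(e_N^2).$$

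Let $D_0$ and $S_0>0$ be the compressions of $D$ and $F'(z_0)$ to the kernel of $1-F(z_0)$, which has dimension $|I|$. We use first-order degenerate perturbation theory for symmetric matrices. After a small perturbation $Y$, the eigenvalues with indices in $I$ equal $1$ plus the ordered eigenvalues of the compression of $Y$, up to $O(|Y|^2)$.

Thus the corresponding ordered eigenvalue of $D_0+uS_0$ is $O(e_N^2)$ at $u=x_i-z_0$. It increases with $u$ at a rate bounded below, so its zero $u_i$ satisfies $x_i-z_0=u_i+O(e_N^2)$. The $u_i$ are the eigenvalues of $-S_0^{-1/2}D_0S_0^{-1/2}$, with multiplicity. Expanding the logarithm and averaging over $I$, we obtain $|r_N|\le C(e_N^2+1/N)$ with

$$\Lambda(D)=-\frac{\operatorname{Tr}(S_0^{-1}D_0)}{|I|\,\tau z_0}.$$

*The remaining cases.* The estimate $\hat E_N$ is bounded, so $|r_N|\le C(1+e_N)$ always. If $e_N>cN^{-1/8}$, this is at most $CN^{1/4}e_N^2$. Including the finitely many $N<N_0$, we have in all cases

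$$|r_N|\le C\big(N^{1/4}e_N^2+1/N\big).$$

Now apply (15). ∎

### 6.3 Proof of the theorem

The polynomial $F_{2^\ell}$ is the average of the polynomials of the two halves. The constant and linear terms of Lemma 4 therefore cancel in $\Delta_\ell$, and

$$\mathbb E\Delta_\ell^2\le C2^{-3\ell/2}.$$

Hence $\sum_\ell\mathbb E\Delta_\ell^2/\rho_\ell\le C\sum_\ell2^{-\ell/4}<\infty$. Since $\hat E_{N=1}$ is bounded, $\hat E$ has finite variance.

The series $\sum_\ell\mathbb E|\Delta_\ell|$ converges, and the expectations in (14) telescope. The linear term in Lemma 4 has mean zero, so

$$\mathbb E\,\hat E=\lim_{\ell\to\infty}\mathbb E\,\hat E_{2^\ell}=E_j .$$

The expected work is at most $C\sum_\ell\rho_\ell2^\ell<\infty$.

An average of $O(\varepsilon^{-2})$ copies has root mean square error $\varepsilon$ and uses $O(\varepsilon^{-2})$ samples in expectation. The probability that any of their lengths exceeds $k$ is at most $C\varepsilon^{-2}e^{-\sqrt k}$. This is below $\varepsilon$ for some $k=O(\log^2(1/\varepsilon))$. The samples are generated one after another, and only accumulated polynomial coefficients are kept. On the complementary event the storage is therefore $O(k^{d+1})$. ∎

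## 7. Conclusion

Embedding in a dominating process extends to Coulomb singularities once the dominating quantity is the flight average (4). Pairing of neighboring opposite walkers reduces the cost of the sign problem from exponential to polynomial in imaginary time. Removing the trial component makes the contributions of long runs decay geometrically. Every bound level then becomes an exact expectation, and the only error left is statistical.

The sign problem in the particle number remains, as general hardness results suggest it should [17]. The constant $R_*$ contains the number of pairing cubes in a $3n$-dimensional region and grows at least exponentially with $n$. The variance bound also deteriorates as $\lambda_*$ approaches $\lambda_j$. The constants have not been optimized, and the algorithm has not been tested numerically. Nor do we claim that $\varepsilon^{-2}$ is optimal among all algorithms: for a fixed molecule, Gaussian approximations of arbitrarily high order exist [18].
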